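\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ws}{\mathcal{W}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\Un}{\mathcal{U}}
\newcommand{\Lu}{\mathcal{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\opt}[1]{\ensuremath{\text{\sc opt}_{#1}}}
\newcommand{\SPR}{{\sc spr}}
\newcommand{\MPR}{{\sc mpr}}
\newcommand{\FR}{{\sc fr}}
\newcommand{\TR}{{\sc tr}}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title{Multipath vs Single-Path Routing in Network Design: a Tight Gap and Tight Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In robust network design one buys, as cheaply as possible, enough capacity to carry every demand matrix of a given polytope. When each pair of terminals must use a single path fixed in advance, tree embeddings give an $O(\log n)$-approximation. We prove that this is optimal: for some constant $\epsilon>0$, it is NP-hard to approximate the problem within $\epsilon\log n$. This holds even if all demands share one sink and the polytope is an explicit list of inequalities. We also show, again with one sink, that single-path routing can cost $\Omega(\log n)$ times as much as fractional oblivious routing. These results answer two questions of Goyal, Olver and Shepherd. The proofs combine a weak-type inequality for random walks on expanders with a new hardness theorem for linear programs over probability distributions.
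\end{abstract}

\section{Introduction}

A network often has to be provisioned before its traffic is known. In the polyhedral model of Ben-Ameur and Kerivin~\cite{BK}, the designer knows only a polytope that contains the demand matrix. The price of this uncertainty depends on how freely traffic may be routed, and Goyal, Olver and Shepherd~\cite{GOS} compare four regimes.

Under \emph{dynamic routing} (\FR), a new fractional flow is chosen for each demand matrix. The other three regimes are oblivious: a \emph{template} fixes one unit flow per terminal pair, and this flow is scaled by the demand of the pair. The unit flows are arbitrary in \emph{multipath routing} (\MPR), they are paths in \emph{single-path routing} (\SPR), and they are paths of one common tree in \emph{tree routing} (\TR).

\begin{definition}
An instance of robust network design consists of an undirected graph on $n$ nodes, edge costs $c(e)\ge0$, and a polytope $\Po$ of demand matrices. For a given routing model, the task is to minimize $\sum_e c(e)u(e)$ over the capacities $u$ with which that model can route every member of $\Po$. The instance is \emph{single-sink} if one node $r$ is an end of every demand.
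\end{definition}

The four optima satisfy
\begin{equation}\label{eq:chain}
\opt{FR}\le\opt{MPR}\le\opt{SPR}\le\opt{TR}.
\end{equation}
Gupta observed that the tree embeddings of~\cite{FRT} give $\opt{SPR}=O(\log n)\,\opt{FR}$, together with an $O(\log n)$-approximation algorithm for \SPR\ (see~\cite{Chekuri} and the appendix of~\cite{GOS}). With the recent spanning tree embeddings of Hajiaghayi~\cite{Haj}, the same argument gives $\opt{TR}=O(\log n)\,\opt{FR}$.

Matching lower bounds appear in~\cite{GOS} for every pair in~\eqref{eq:chain} except $\opt{MPR}$ and $\opt{SPR}$. This pair is the one that matters for algorithms, because \MPR\ is the natural linear relaxation of \SPR. Olver and Shepherd~\cite{OS}, building on Andrews~\cite{Andrews}, showed that \SPR\ is hard to approximate within $\log^{1/4-\epsilon}n$ unless NP has randomized quasi-polynomial algorithms, and this yields a gap of the same order. Their instances have many sinks. For one sink, it is asked in~\cite{GOS} whether the gap can be superconstant at all, and whether well-described polytopes admit a constant factor approximation. Such an algorithm would extend those for Steiner tree and single-sink buy-at-bulk~\cite{GMM}.

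\paragraph{Our Results.}
We settle both questions, with bounds that are tight up to constant factors.

Theorem~\ref{thm:gap} gives single-sink instances with $\opt{SPR}=\Omega(\log n)\,\opt{MPR}$. Hence the worst-case gap is $\Theta(\log n)$ for all six pairs in~\eqref{eq:chain}.

Our main result, Theorem~\ref{thm:hard}, is that single-sink \SPR\ is NP-hard to approximate within $\epsilon\log n$ for some constant $\epsilon>0$. So unless $\mathrm{P}=\mathrm{NP}$, the best approximation ratio for single-path robust network design is $\Theta(\log n)$, both in general and for one sink. The reduction is deterministic. Apart from linear programming, it relies only on explicit expanders and on the NP-completeness of quadratic equations over $\F_2$.

\paragraph{Discussion.}
We use the network of~\cite{GOS}, an expander joined to a sink by expensive edges, but we choose the template first and the polytope second. Each terminal follows a random walk of $L=\log n$ steps and then exits to the sink. The polytope consists of the demands under which this template puts constant load on every node.

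One unit of capacity is then shared by traffic that started $1,2,\dots,L$ steps away, which saves a factor of $L$. This saving needs flow values of many different magnitudes. A weak-type inequality shows that flow values in $\{0,1\}$ save only a constant factor, until very many terminals have been gathered on one edge. Such inequalities for Green's operators are classical (see~\cite{RT} for trees), as is the truncation argument by which we prove ours.

For hardness, the random bits of the walks are supplied by a linear program. If a given system of equations is solvable, the program has a solution in which all these bits are fixed, and the cheap template uses single paths. Otherwise \emph{every} solution supplies almost uniform bits, and the lower bound of the gap example applies.

\paragraph{Relation to other hardness results.}
Al-Najjar, Ben-Ameur and Leguay~\cite{ABL} prove inapproximability for dynamic routing, which is a different optimization problem. Guruganesh et al.~\cite{GIRS} study a single-sink problem with an explicit list of scenarios. Our polytopes are given by inequalities, so our theorem does not cover their problem.

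Encoding a proof system by linear constraints on local assignments is a familiar device~\cite{BR,DKRS}. The difficulty here is that we need $\Omega(\log n)$ almost uniform bits from a program of polynomial size. The usual route would call for a constant-query PCP with polynomially small error, as in the sliding scale conjecture~\cite{BGLR}. We avoid this by using the fact that the constraints of a linear program hold exactly. As we recall it, the recent polynomial-factor hardness of the closest vector problem~\cite{CVP} also uses exact constraints on evaluations of polynomials over a large field, with a different decoding argument. Our other tools are standard: Sherali--Adams relaxations~\cite{SA}, the sum-check protocol~\cite{LFKN}, low-degree extensions and their local decoding~\cite{BFLS}, and leftover hashing~\cite{ILL}.

\section{A gap example}\label{sec:gap}

\subsection{A family of robust network design instances}

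Logarithms are to base $2$. Let $L$ be a large even integer, $n=2^L$ and $d=2^{18}$. Let $G$ be a $d$-regular multigraph on a set $V$ of $n$ nodes whose random walk matrix $A$ is symmetric and has norm at most $1/2$ on the vectors orthogonal to the constants. The sixth power of the Margulis--Gabber--Galil graph is an explicit example~\cite[Sect.~8]{HLW}. Every entry of $A^L$ is at most $1/n+2^{-L}=2/n$.

The network has one edge of cost $1$ for each pair of distinct adjacent nodes of $G$. It has a sink $r$, joined to each $z\in V$ by a \emph{port} $zr$ of cost $L$. The terminal set is $T=V\times Q$ for some finite set $Q$, and terminal $(v,\omega)$ is a leaf attached to $v$ by an edge of cost $0$. We write $D_t$ for the demand between $t\in T$ and $r$. For $S\subseteq T$ put $\mu(S)=|S|/|Q|$, so that the terminals at each node have total measure $1$.

For a walk $W=(W_0,\dots,W_L)$ in $G$ and a node $z$, let
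\[
\chi_z(W)=|\{j<L: W_j=z\}|+L\cdot\mathbf 1[W_L=z].
\]
Its expectation for the random walk from $v$ is the entry $g(v,z)$ of
\[
g=I+A+\dots+A^{L-1}+L\,A^L .
\]
This matrix is symmetric, with row sums $2L$.

A \emph{scheme} $f$ assigns to each terminal $t=(v,\omega)$ a probability distribution on the $L$-step walks from $v$. It is \emph{deterministic} if all these distributions are point masses. Let $f_z(t)$ be the expectation of $\chi_z$ under the distribution assigned to $t$. Given a nonempty polytope $\Fa$ of schemes, our demand polytope is
\[
\Po(\Fa)=\Bigl\{D\in\mathbb R_{\ge0}^T:\ \sum_{t\in T}D_tf_z(t)\le1\ \text{ for all } z\in V,\ f\in\Fa\Bigr\}.
\]
It suffices to impose the constraints for the vertices of $\Fa$. The set is bounded because $\sum_zf_z(t)=2L$ for all $t$. We call $\Fa$ \emph{diffuse} if
\begin{equation}\label{eq:diffuse}
\frac1{|Q|}\sum_{(v,\omega)\in T}\bigl|f_z(v,\omega)-g(v,z)\bigr|\le1\qquad\text{for all } z\in V,\ f\in\Fa .
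\end{equation}

The simplest diffuse example has $|Q|=1$, with the random walk as its only scheme. Here the terminals may be identified with the nodes of $V$.

\begin{theorem}\label{thm:gap}
For the single-sink polytope $\{D\in\mathbb R^V_{\ge0}: gD\le\mathbf 1\}$, we have $\opt{MPR}=O(n)$ and $\opt{SPR}=\Omega(n\log n)$.
\end{theorem}

The two assertions are special cases of Lemma~\ref{lem:upper} and Proposition~\ref{prop:lower}.

\subsection{A solution for the multipath model}

\begin{lemma}\label{lem:upper}
For every $\Po(\Fa)$ we have $\opt{MPR}\le(d+1)n$. If $\Fa$ contains a deterministic scheme, then also $\opt{SPR}\le(d+1)n$.
\end{lemma}
\begin{proof}
Take $f\in\Fa$. Route each terminal along its distribution of walks, with loops erased, and then through the port at the last node. This is a single-path template if $f$ is deterministic.

A walk that uses the edge $zz'$ of $G$ has $\chi_z+\chi_{z'}\ge1$, and a walk that ends at $z$ has $\chi_z\ge L$. So under any $D\in\Po(\Fa)$, each edge of $G$ carries at most $2$ and each port at most $1/L$. These capacities cost at most $2\cdot dn/2+n$.
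\qed
\end{proof}

\subsection{An $\Omega(\log n)$ gap between \MPR\ and \SPR}

If $S$ is the set of terminals whose paths use an edge, then that edge needs capacity
\[
\capa(S)=\max_{D\in\Po(\Fa)}\sum_{t\in S}D_t .
\]
For diffuse $\Fa$, this is at least a constant multiple of a rent-or-buy cost.

\begin{lemma}\label{lem:weak}
If $\Fa$ is diffuse, then $\capa(S)\ge\frac1{34}\min\{\mu(S),n/L\}$ for all $S\subseteq T$.
\end{lemma}
\begin{proof}
Let $a=\capa(S)$. We may assume that $a\le n/(8L)$. By linear programming duality there are multipliers $y_{z,f}\ge0$, indexed by the nodes $z$ and the vertices $f$ of $\Fa$, that have sum $a$ and satisfy $\sum_{z,f}y_{z,f}f_z(t)\ge1$ for all $t\in S$. Put
\[
\alpha(z)=\sum_fy_{z,f},\qquad \Phi=\sum_{j<L}A^j\alpha,\qquad
\eta(v,\omega)=\sum_{z,f}y_{z,f}\,|f_z(v,\omega)-g(v,z)| .
\]
Every entry of $LA^L\alpha$ is at most $2La/n\le1/4$. Hence each $(v,\omega)\in S$ satisfies
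\[
1\le(g\alpha)(v)+\eta(v,\omega)\le\Phi(v)+1/4+\eta(v,\omega),
\]
and so $\Phi(v)\ge1/4$ or $\eta(v,\omega)\ge1/2$. By~\eqref{eq:diffuse} and Markov's inequality, the terminals with $\eta\ge1/2$ have measure at most $2a$.

It remains to bound the size of $B=\{v:\Phi(v)\ge1/4\}$. Let $\psi=\min\{\Phi,1/4\}$. Since $(I-A)\Phi=\alpha-A^L\alpha\le\alpha$, we have
\begin{align*}
\frac a4\ \ge\ \langle\psi,(I-A)\Phi\rangle
&=\frac12\sum_{v,v'}A(v,v')\,(\psi(v)-\psi(v'))(\Phi(v)-\Phi(v'))\\
&\ge\frac12\sum_{v,v'}A(v,v')\,(\psi(v)-\psi(v'))^2\\
&=\langle\psi,(I-A)\psi\rangle\ \ge\ \frac12\sum_v(\psi(v)-\bar\psi)^2 ,
\end{align*}
where $\bar\psi$ is the mean of $\psi$. This mean is at most that of $\Phi$, which is $La/n\le1/8$. As $\psi=1/4$ on $B$, the last expression is at least $|B|/128$. Thus $|B|\le32a$, and $\mu(S)\le34a$.
\qed
\end{proof}

The rent-or-buy problem on this network is expensive, by the ball-counting argument of~\cite{GOS}. We include the version that we need.

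\begin{proposition}\label{prop:lower}
If $\Fa$ is diffuse, then $\opt{SPR}=\Omega(nL)$, with an absolute implied constant.
\end{proposition}
\begin{proof}
Fix a single-path template, and let $S_e$ be the set of terminals that use $e$. We ignore the leaf edges. By Lemma~\ref{lem:weak}, it is enough to bound
\[
\sum_ec(e)\min\{\mu(S_e),n/L\}
\]
from below. Call $e$ \emph{saturated} if $\mu(S_e)\ge n/L$. If at least $L^2$ edges are saturated, the sum is at least $nL$.

Otherwise let $\rho=\lfloor L/36\rfloor$. A ball of radius $\rho$ in $G$ has at most $2d^\rho\le2\sqrt n$ nodes. So at most $4L^2\sqrt n\le n/2$ nodes lie within distance $\rho$, in $G$, of an end of a saturated edge. Consider a terminal at any other node. Its path either begins with $\rho$ unsaturated edges of $G$, or takes an unsaturated port, which costs $L\ge\rho$. These terminals have measure at least $n/2$, so the unsaturated edges contribute at least $\rho n/2$.
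\qed
\end{proof}

\section{Hardness of single-path routing}

\begin{theorem}\label{thm:hard}
There is a constant $\epsilon>0$ such that it is NP-hard to approximate $\opt{SPR}$ within a factor $\epsilon\log n'$ on single-sink instances with $n'$ nodes. This holds even when the demand polytope is given by an explicit list of linear inequalities.
\end{theorem}

We reduce from the solvability of quadratic equations over $\F_2$, which is NP-complete~\cite{FY}. Let the given system have fewer than $N/2$ unknowns and fewer than $N/2$ equations, where $N$ is sufficiently large. Section~\ref{sec:lp} proves the following.

\begin{theorem}\label{thm:lp}
Given the system and a positive integer $k\le\frac12\log N$, one can construct in time $N^{O(1)}$ a finite set $U$, a polytope $K=\{x\ge0:Mx=e\}$, and linear maps sending each $x\in K$ to probability distributions $p^x_u$ on $\{0,1\}^k$, for $u\in U$, with the following properties.
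\begin{enumerate}
\item[(a)] If the system is solvable, then for some $x\in K$ every $p_u^x$ is a point mass.
\item[(b)] If it is not, then every $x\in K$ satisfies
\[
\frac1{|U|}\sum_{u\in U}\ \sum_{\tau\in\{0,1\}^k}\bigl|p_u^x(\tau)-2^{-k}\bigr|\le\frac1{\log N}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}[of Theorem~\ref{thm:hard}]
Let $L$ be the largest even integer with $18L\le\frac12\log N$, and apply Theorem~\ref{thm:lp} with $k=18L$. If $K$ is empty, which we can test, the system is unsolvable. In that case replace $K$ by a single point whose distributions are all uniform.

Number the $d=2^{18}$ edges at each node of $G$. A string $\tau\in\{0,1\}^k$ then describes an $L$-step walk $W(v,\tau)$ from any node $v$, and a uniform string gives the random walk. Take $Q=U\times\{0,1\}^k$. For $x\in K$, let $f^x$ be the scheme in which terminal $(v,u,\sigma)$ draws $\tau$ from $p^x_u$ and follows $W(v,\sigma\oplus\tau)$. We use the demand polytope $\Po(\Fa)$, where $\Fa=\{f^x:x\in K\}$.

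If the system is solvable, $\Fa$ contains a deterministic scheme. Then $\opt{SPR}\le(d+1)n$ by Lemma~\ref{lem:upper}.

Suppose that it is not. For all $x\in K$ and $z\in V$,
\[
f^x_z(v,u,\sigma)-g(v,z)=\sum_\tau\bigl(p^x_u(\tau)-2^{-k}\bigr)\,\chi_z(W(v,\sigma\oplus\tau)).
\]
For fixed $\tau$, averaging $\chi_z(W(v,\sigma\oplus\tau))$ over $\sigma$ and summing over $v$ gives $\sum_vg(v,z)=2L$. By~(b), the left side of~\eqref{eq:diffuse} is therefore at most $2L/\log N\le1$. So $\Fa$ is diffuse, and $\opt{SPR}=\Omega(nL)$ by Proposition~\ref{prop:lower}.

It remains to write the polytope explicitly. Let $B_z$ be the matrix with $B_zx=(f_z^x(t))_{t\in T}$. By duality, $D$ satisfies all the constraints belonging to $z$ if and only if there is a vector $y_z$ with
\[
M^{\top}y_z\ge B_z^{\top}D,\qquad e^{\top}y_z\le1 .
\]
These are polynomially many inequalities in $D$ and the $y_z$. Members of $\Po(\Fa)$ have entries at most $n$. So Cramer's rule gives a number $C$, of polynomial bit length, such that the entries of $y_z$ may be confined to $[-C,C]$. For each of these entries, attach a new leaf to $r$ by an edge of cost $0$, and let its demand be the entry plus $C$. The resulting single-sink instance has an explicit demand polytope and the same optimum. If positive costs are required, replace the zero costs by a sufficiently small number of polynomial bit length, which adds at most $1$ to the optimum.

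The instance has $n'=N^{O(1)}$ nodes, so the two cases differ by a factor $\Omega(L)=\Omega(\log n')$.
\qed
\end{proof}

\section{Point masses vs.\ uniform distributions}\label{sec:lp}

We now prove Theorem~\ref{thm:lp}. The notation of Section~\ref{sec:gap} is no longer in use.

A point of $K$ will give consistent joint distributions to all small sets of \emph{queries} about a supposed solution. Each query has only a short list of likely values. The main observation, Lemma~\ref{lem:chain}, concerns a sum of polynomials. If its partial sums take listed values at two random points, then the sum belongs to a short list that does not depend on those points. This lets us recover actual polynomials from local distributions. A sum-check recursion reduces the partial sums that must be watched to a random set of polylogarithmic size, and one further query watches all of them at once.

\subsection{The linear program}

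\paragraph{Parameters.}
Put $\ell=\log N$, $h=\lceil\sqrt\ell\,\rceil$ and $\Delta=2h-1$. Let $m$ be the least integer with $h^m\ge2N^2$, and let $\kappa=\lceil\sqrt{6m\Delta}\,\rceil$. Let $\F$ be a field of characteristic $2$ with $R$ elements, where $\ell^4\le R<2\ell^4$, and fix $H\subseteq\F$ of size $h$. Since $m=O(\ell/\log\ell)$ and $\kappa=O(\ell^{3/4})$, for large $N$ we have
\begin{equation}\label{eq:par}
R^m=N^{O(1)},\qquad \max\{R^\Delta,R^{2\kappa},R^9\}\le N,\qquad m\Delta=o(\ell^2).
\end{equation}
Let $\F_q$ be an extension of $\F$ with $N^{130}\le q<RN^{130}$, and put $\Sigma=\F_q^3$. We regard a triple of polynomials over $\F_q$ as one polynomial with coefficients in $\Sigma$.

\paragraph{One polynomial identity.}
Homogenize the system with a new unknown $\xi_0$, and add the equations $\xi_0^2=1$ and $\xi_i^2=\xi_0\xi_i$. The new system is solvable over $\F$ exactly when the old one is solvable over $\F_2$. After padding, it reads $\sum_{i,j}c^{t}_{ij}\xi_i\xi_j=b_t$, where $0\le i,j,t<N$.

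Let $b(Z)=\sum_tb_tZ^{N^2+t}$. Let $\Ws$ be the $\F$-vector space of the triples $g=(g_1,g_2,g_3)$ of the form
\[
g_1=\sum_i\xi_iZ^i,\qquad g_2=\sum_j\xi_jZ^{Nj},\qquad
g_3=\sum_{i,j}\xi_{ij}\Bigl(Z^{i+Nj}+\sum_tc^t_{ij}Z^{N^2+t}\Bigr),
\]
where the $\xi_i$ and $\xi_{ij}$ range independently over $\F$. Comparing coefficients shows that the system is solvable if and only if some $g\in\Ws$ satisfies
\begin{equation}\label{eq:id}
g_3-g_1g_2=b .
\end{equation}
The dimension of $\Ws$, the degrees of its members, and the degrees of both sides of~\eqref{eq:id} are less than $2N^2$.

\paragraph{Sum-check.}
Fix a map $\gamma:H^m\to\Ws$ whose image spans $\Ws$. A \emph{witness} is any map $y:H^m\to\F$. Let $\hat\gamma:\F^m\to\Ws$ and $\hat y:\F^m\to\F$ be the polynomial extensions of degree less than $h$ in each variable. For a string $v\in\F^j$, where $0\le j\le m$, define
\[
S_v=\sum_{v'\in H^{m-j}}\hat y(v,v')\,\hat\gamma(v,v')\in\Ws .
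\]
As $y$ varies, $S_\emptyset$ ranges over all of $\Ws$. If $|v|=m$, then $S_v\in\F\cdot\hat\gamma(v)$. If $|v|<m$, there are $C_{v,0},\dots,C_{v,\Delta-1}\in\Ws$, depending linearly on $y$, such that
\[
S_{vt}=\sum_{i<\Delta}t^i\,C_{v,i}\quad(t\in\F),\qquad\text{and}\qquad S_v=\sum_{t\in H}S_{vt}.
\]

\paragraph{Queries.}
Each query is an $\F$-linear map from witnesses to $\Sigma$, and we identify queries that are the same map. For $z\in\F_q$, the evaluations $S_v(z)$ and $C_{v,i}(z)$ are queries. So are the partial sums
\[
E_{v,i}(z,w)=\sum_{i'\le i}w^{i'}C_{v,i'}(z),\qquad w\in\F_q\cup\{*\},
\]
where $*$ is a formal symbol with $*^i:=\sum_{t\in H}t^i$. Thus
\begin{equation}\label{eq:ends}
E_{v,\Delta-1}(z,*)=S_v(z),\qquad E_{v,\Delta-1}(z,t)=S_{vt}(z)\quad(t\in\F).
\end{equation}

A \emph{seed} is a tuple $\sigma=(z,z',w,w',a)\in\F_q^4\times\F^m$. Write $v_j=(a_1,\dots,a_j)$. At each level $0\le j<m$, the seed \emph{watches} the $6\Delta$ queries
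\[
C_{v_j,i}(\zeta),\quad E_{v_j,i}(\zeta,w),\quad E_{v_j,i}(\zeta,w')\qquad(0\le i<\Delta,\ \zeta\in\{z,z'\}).
\]
Arrange the $6m\Delta$ watched queries in a $\kappa\times\kappa$ array $(X_{ij})$, padded with zeros. Our last queries are
\[
Y_{\sigma,\alpha,\beta}=\sum_{i,j}\alpha_i\beta_jX_{ij},\qquad\alpha,\beta\in\F^\kappa .
\]
By~\eqref{eq:par}, there are $N^{O(1)}$ queries in all.

\paragraph{The polytope.}
A point of $K$ specifies, for each set of at most $19$ queries, a probability distribution on their joint values. We call these the \emph{local distributions}, and we require the following.
\begin{enumerate}
\item[(K1)] The distribution of a subset is the marginal of that of the larger set.
\item[(K2)] Each joint value of positive probability is attained by some witness.
\item[(K3)] For each $z$, the value $(s_1,s_2,s_3)$ of $S_\emptyset(z)$ satisfies $s_3-s_1s_2=b(z)$ with probability $1$.
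\end{enumerate}
The last two conditions set certain probabilities to zero, and attainability is decided by linear algebra over $\F$. So $K$ has the required form and can be constructed in time $N^{O(1)}$. By (K2), an identity among at most $19$ queries that holds for all witnesses holds with probability $1$.

Fix an $\F_2$-linear surjection $\pi:\F_q\to\{0,1\}^k$. Let $U$ consist of all tuples $u=(\sigma,\alpha,\beta,\theta)$ with $\theta\in\F_q^3$, and let $p_u^x$ be the distribution of $\pi(\langle\theta,Y_{\sigma,\alpha,\beta}\rangle)$ under $x$.

If the system is solvable, take a witness for which $S_\emptyset$ satisfies~\eqref{eq:id}, and answer every query according to it. This proves part~(a).

From now on the system is unsolvable and $x\in K$ is fixed. For an event involving at most $19$ queries, $\Pr$ denotes its probability under their local distribution. The \emph{list} $A(X)$ of a query $X$ is the set of its values of probability at least $N^{-5}$. Thus $|A(X)|\le N^5$. A value of a query is \emph{heavy} if its probability is at least $1/N$. Let $\Hv_{\sigma,\alpha,\beta}$ be the event that $Y_{\sigma,\alpha,\beta}$ takes a heavy value. We aim to show that this event is rare on average.

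\subsection{One query watches many}

\begin{lemma}\label{lem:watch}
For each seed $\sigma$ and each query $X$ that it watches,
\[
\expect_{\alpha,\beta}\Pr[\Hv_{\sigma,\alpha,\beta}\text{ and }X\notin A(X)]\le3/R .
\]
\end{lemma}
\begin{proof}
Let $X=X_{ij}$, and fix all coordinates of $\alpha$ and $\beta$ except $\alpha_i$ and $\beta_j$. Write $Y_{s,t}$ for the query with $(\alpha_i,\beta_j)=(s,t)$. For every witness, the map $(s,t)\mapsto Y_{s,t}$ has the form
\[
\varphi(s,t)=\varphi_0+s\varphi_1+t\varphi_2+st\varphi_3,
\]
where $\varphi_3$ is the value of $X$. Draw $Y_{0,0},Y_{0,1},Y_{1,0},Y_{1,1}$ from their local distribution, and let $\varphi$ be the function of this form that interpolates them. By (K1) and (K2), applied to six queries, each pair $(\varphi(s,t),\varphi_3)$ has the local distribution of $(Y_{s,t},X)$.

Call $\varphi$ \emph{rich} if $\varphi(s,t)$ is a heavy value of $Y_{s,t}$ at more than $2R$ points $(s,t)\in\F^2$. A nonzero polynomial of degree at most $2$ has at most $2R$ zeros in $\F^2$. So the vectors $(1,s,t,st)$ at these points span $\F^4$, and a rich function is determined by four points together with a heavy value at each. A query has at most $N$ heavy values, so there are at most $(R^2N)^4$ rich functions.

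A function with $\varphi_3\notin A(X)$ is drawn with probability less than $N^{-5}$. Hence the probability that $\varphi$ is rich and $\varphi_3\notin A(X)$ is at most $R^8/N\le1/R$. A function that is not rich takes a heavy value on at most a $2/R$ fraction of the points.
\qed
\end{proof}

\subsection{From lists of values to lists of polynomials}

In the next lemma, all polynomials have coefficients in $\Sigma$ and degree less than $2N^2$. The point is that the bound on $|\Gamma|$ depends only on the lists of values, so it does not grow when the lemma is applied recursively.

\begin{lemma}\label{lem:chain}
Let $\Gamma_0,\dots,\Gamma_{\Delta-1}$ be sets of at most $N^{30}$ polynomials each, and let $1\le s\le N^{13}$. For $0\le i<\Delta$ and $z\in\F_q$, let $A_i(z)\subseteq\Sigma$ have size at most $s$. Then there is a set $\Gamma\subseteq\Gamma_0+\dots+\Gamma_{\Delta-1}$, of size at most $N^3s^2$, such that all but a $2\Delta/N^3$ fraction of the pairs $(z,z')\in\F_q^2$ have the following property. If $f_i\in\Gamma_i$ for all $i$, and
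\[
(f_0+\dots+f_i)(\zeta)\in A_i(\zeta)\qquad\text{for all } i<\Delta\text{ and }\zeta\in\{z,z'\},
\]
then $f_0+\dots+f_{\Delta-1}\in\Gamma$.
\end{lemma}
\begin{proof}
Starting from $B_{-1}=\{0\}$, we construct sets $B_i\subseteq B_{i-1}+\Gamma_i$ of size at most $N^3s^2\le N^{29}$.

The set $B'=B_{i-1}+\Gamma_i$ has at most $N^{60}$ members. Say that $z$ \emph{separates} if evaluation at $z$ is injective on $B'$. The fraction of points that do not separate is at most $N^{122}/q\le N^{-8}$. If $z$ separates, let
\[
B'(z)=\{f\in B':f(z)\in A_i(z)\},
\]
and otherwise let $B'(z)=\emptyset$. In both cases $|B'(z)|\le s$. Let $B_i$ consist of the polynomials that lie in $B'(z)$ for at least a $1/(N^3s)$ fraction of the points $z$. Double counting gives $|B_i|\le N^3s^2$.

For fixed $z$, each of the at most $s$ members of $B'(z)\setminus B_i$ lies in $B'(z')$ for less than a $1/(N^3s)$ fraction of the points $z'$. So, outside a fraction $N^{-3}+2N^{-8}\le2N^{-3}$ of the pairs, both points separate and $B'(z)\cap B'(z')\subseteq B_i$.

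If a pair has these properties at all $\Delta$ steps, then induction gives $f_0+\dots+f_i\in B_i$ for any $f_0,\dots,f_{\Delta-1}$ as in the statement. Take $\Gamma=B_{\Delta-1}$.
\qed
\end{proof}

We call the pairs that lack the property \emph{exceptional}. The lemma is used in two ways.

\paragraph{The sets $\Pi_{v,z}$.}
Fix $v$ with $|v|<m$, and $z\in\F_q$. Apply the lemma to polynomials in a new variable $W$, taking
\[
\Gamma_i=\{cW^i:c\in A(C_{v,i}(z))\},\qquad A_i(w)=A(E_{v,i}(z,w)),\qquad s=N^5 .
\]
This gives a set $\Pi_{v,z}$ of at most $N^{13}$ polynomials of degree less than $\Delta$. It also gives a set of pairs $(w,w')$ that are exceptional for $(v,z)$.

\paragraph{The sets $\Lambda_v$.}
We define sets $\Lambda_v\subseteq\Ws$ of size at most $N^{30}$, by downward induction on $|v|$. For $|v|=m$, let $\Lambda_v=\F\cdot\hat\gamma(v)$.

Let $|v|<m$, and let $I=\{t_0,\dots,t_{\Delta-1}\}$ be a set of $\Delta$ elements of $\F$. By interpolation, there are $\lambda_i\in\F$ such that
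\begin{equation}\label{eq:lagrange}
\sum_{t\in H}P(t)=\sum_{i<\Delta}\lambda_iP(t_i)\qquad\text{whenever }\deg P<\Delta .
\end{equation}
Apply the lemma with
\[
\Gamma_i=\lambda_i\Lambda_{vt_i},\qquad
A_i(z)=\Bigl\{\sum_{i'\le i}\lambda_{i'}P(t_{i'}):P\in\Pi_{v,z}\Bigr\},\qquad s=N^{13}.
\]
We obtain a subset of $\Ws$ of size at most $N^{29}$, and a set of pairs $(z,z')$ that are exceptional for $(v,I)$. Let $\Lambda_v$ be the union of these subsets over the at most $R^\Delta\le N$ choices of $I$.

\paragraph{Good seeds.}
None of these sets depends on a seed. Call the seed $(z,z',w,w',a)$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] No $g\in\Lambda_\emptyset$ satisfies~\eqref{eq:id} at the point $z$.
\item[(G2)] For all $j<m$ and all $I$, the pair $(z,z')$ is not exceptional for $(v_j,I)$.
\item[(G3)] For all $j<m$ and $\zeta\in\{z,z'\}$, the pair $(w,w')$ is not exceptional for $(v_j,\zeta)$, and evaluation at $w$ is injective on $\Pi_{v_j,\zeta}$.
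\end{enumerate}
No member of $\Ws$ satisfies~\eqref{eq:id} identically, so (G1) fails for at most a $2N^{32}/q$ fraction of the seeds. For fixed $a$, (G2) fails for at most a $2m\Delta/N^2$ fraction. For fixed $a,z,z'$, (G3) fails for at most a $2m(2\Delta/N^3+\Delta N^{26}/q)$ fraction. Altogether, at most a $1/N$ fraction of the seeds are not good.

\subsection{Heavy values are rare}

\begin{proposition}\label{prop:rare}
$\expect_{\sigma,\alpha,\beta}\Pr[\Hv_{\sigma,\alpha,\beta}]\le1/\ell^2$.
\end{proposition}
\begin{proof}
Given $z$ and $z'$, say that a pair in $\Sigma^2$ is \emph{explained at $v$} if it equals $(g(z),g(z'))$ for some $g\in\Lambda_v$. For a seed $\sigma$, let $\Un_j$ be the event that $(S_{v_j}(z),S_{v_j}(z'))$ is not explained at $v_j$. By (K2), $\Pr[\Un_m]=0$. If the seed is good, (K3) and (G1) give $\Pr[\Un_0]=1$. Write $\Hv=\Hv_{\sigma,\alpha,\beta}$. For a good seed, telescoping the quantities $\Pr[\Hv\wedge\Un_j]$ yields
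\begin{equation}\label{eq:tele}
\Pr[\Hv]\le\sum_{j<m}\Pr[\Hv\wedge\Un_j\wedge\neg\Un_{j+1}] .
\end{equation}

We first define the event that $a_{j+1}$ is a lucky choice. Fix $z,z',w$ and $v=v_j$, and let $(s,s')\in\Sigma^2$. Suppose that exactly one $P\in\Pi_{v,z}$ has $P(w)=s$, that exactly one $P'\in\Pi_{v,z'}$ has $P'(w)=s'$, and that the set
\begin{equation}\label{eq:J}
\{t\in\F:(P(t),P'(t))\text{ is explained at }vt\}
\end{equation}
has fewer than $\Delta$ elements. Then let $J(s,s')$ be this set. In all other cases let $J(s,s')=\emptyset$. Let $\Lu_j$ be the event that
\[
a_{j+1}\in J\bigl(E_{v,\Delta-1}(z,w),\,E_{v,\Delta-1}(z',w)\bigr).
\]
Neither the function $J$ nor these two queries depend on $a_{j+1}$. Averaging over all seeds, good or not, we get
\begin{equation}\label{eq:lucky}
\expect_\sigma\Pr[\Lu_j]\le\Delta/R .
\end{equation}

We claim that for every good seed, and all $\alpha$ and $\beta$,
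\begin{equation}\label{eq:step}
\Pr[\Hv\wedge\Un_j\wedge\neg\Un_{j+1}]\le\Pr[\Lu_j]+\sum_X\Pr[\Hv\text{ and }X\notin A(X)],
\end{equation}
where $X$ ranges over the $6\Delta$ queries watched at level $j$.

To prove this, we place all these events in one probability space. Let \emph{state $i$} consist of $Y_{\sigma,\alpha,\beta}$ and the eight queries $E_{v,i}(\zeta,\omega)$ with $\zeta\in\{z,z'\}$ and $\omega\in\{w,w',a_{j+1},*\}$. Let \emph{block $i$} consist of state $i$, state $i-1$ if $i>0$, and the two queries $C_{v,i}(z)$ and $C_{v,i}(z')$. A block has at most $19$ queries.

Draw block $0$ from its local distribution. For $i=1,\dots,\Delta-1$, draw block $i$ from its local distribution conditioned on the values already drawn for state $i-1$. Any other recurrence of a query in different blocks is treated as a separate random variable. By (K1), every block has its local distribution. Each event in~\eqref{eq:step} is determined by a single block, so it keeps its probability. For the left side and for $\Lu_j$ this is the last block, by~\eqref{eq:ends}.

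From the values drawn, form the polynomials
\[
P(W)=\sum_iC_{v,i}(z)W^i,\qquad P'(W)=\sum_iC_{v,i}(z')W^i .
\]
By (K2) and induction on $i$, the values drawn for the $E_{v,i}$ are the corresponding partial sums. In particular, in the last block,
\begin{align*}
(S_v(z),S_v(z'))&=\sum_{t\in H}(P(t),P'(t)),\\
(S_{v_{j+1}}(z),S_{v_{j+1}}(z'))&=(P(a_{j+1}),P'(a_{j+1})).
\end{align*}

Suppose that $\Un_j\wedge\neg\Un_{j+1}$ occurs and that every query watched at level $j$ takes a value in its list. It suffices to show that $\Lu_j$ occurs. By (G3), we have $P\in\Pi_{v,z}$ and $P'\in\Pi_{v,z'}$, and each is the only member of its set with its value at $w$.

Assume that the set~\eqref{eq:J} contains a set $I=\{t_0,\dots,t_{\Delta-1}\}$ of $\Delta$ elements. Choose $f_i\in\Lambda_{vt_i}$ with $f_i(z)=P(t_i)$ and $f_i(z')=P'(t_i)$. At both $z$ and $z'$, the partial sums of $\sum_i\lambda_if_i$ then take values in the sets $A_i$ used for $(v,I)$. By (G2), $\sum_i\lambda_if_i\in\Lambda_v$. By~\eqref{eq:lagrange}, this polynomial explains $(S_v(z),S_v(z'))$, which contradicts $\Un_j$.

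So the set~\eqref{eq:J} has fewer than $\Delta$ elements, and it equals $J(P(w),P'(w))$. It contains $a_{j+1}$ because $\Un_{j+1}$ fails. Thus $\Lu_j$ occurs, and~\eqref{eq:step} is proved.

Now combine \eqref{eq:tele}, \eqref{eq:lucky} and \eqref{eq:step} with Lemma~\ref{lem:watch}, and allow $1/N$ for the seeds that are not good. By~\eqref{eq:par},
\[
\expect_{\sigma,\alpha,\beta}\Pr[\Hv_{\sigma,\alpha,\beta}]\le\frac1N+m\Bigl(\frac\Delta R+6\Delta\cdot\frac3R\Bigr)\le\frac1{\ell^2}
\]
for large $N$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lp}(b)]
This is the usual leftover hashing calculation. Fix $\sigma,\alpha,\beta$, and let $\delta=\Pr[\Hv_{\sigma,\alpha,\beta}]$. Let $\nu$ be the distribution of $Y_{\sigma,\alpha,\beta}$ with its heavy values deleted. It has total mass $1-\delta$, and its atoms are smaller than $1/N$. Let $\nu_\theta$ be its image under $s\mapsto\pi(\langle\theta,s\rangle)$.

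Two distinct values have the same image for exactly a $2^{-k}$ fraction of the $\theta$. Therefore
\[
\expect_\theta\sum_\tau\bigl(\nu_\theta(\tau)-(1-\delta)2^{-k}\bigr)^2\le\sum_s\nu(s)^2\le\frac1N .
\]
Applying the Cauchy--Schwarz inequality and restoring the heavy values gives
\[
\expect_\theta\sum_\tau\bigl|p^x_{(\sigma,\alpha,\beta,\theta)}(\tau)-2^{-k}\bigr|\le\sqrt{2^k/N}+2\delta .
\]
By Proposition~\ref{prop:rare}, the average of the right side over $\sigma,\alpha,\beta$ is at most $N^{-1/4}+2/\ell^2\le1/\ell$.
\qed
\end{proof}

\section{Conclusions}

For general demand polytopes, routing along a random tree embedding is an optimal approximation algorithm for single-path network design, up to a constant factor, unless $\mathrm P=\mathrm{NP}$. A common sink improves neither this ratio nor the quality of the multipath relaxation. The constant factor algorithms for Steiner tree and single-sink buy-at-bulk therefore depend on more than the common sink. We have made no attempt to optimize our constants.

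The cheap template in our reduction is far from a tree, since terminals at the same node follow different paths. Is single-sink design also hard within $\Omega(\log n)$ when the template must be a tree? The reduction also gives no information about dynamic routing, because $\opt{FR}=O(n)$ on all of our instances. It would be interesting to know the exact approximation threshold in that model.

\begin{thebibliography}{99}

\bibitem{ABL} Y.~Al-Najjar, W.~Ben-Ameur, and J.~Leguay. On the approximability of robust network design. arXiv:2009.12291, 2020.

\bibitem{Andrews} M.~Andrews. Hardness of buy-at-bulk network design. In \emph{Proc. FOCS}, 2004.

\bibitem{BFLS} L.~Babai, L.~Fortnow, L.~Levin, and M.~Szegedy. Checking computations in polylogarithmic time. In \emph{Proc. STOC}, 1991.

\bibitem{BGLR} M.~Bellare, S.~Goldwasser, C.~Lund, and A.~Russell. Efficient probabilistically checkable proofs and applications to approximation. In \emph{Proc. STOC}, 1993.

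\bibitem{BR} M.~Bellare and P.~Rogaway. The complexity of approximating a nonlinear program. \emph{Math. Programming}, 69, 1995.

\bibitem{BK} W.~Ben-Ameur and H.~Kerivin. Routing of uncertain traffic demands. \emph{Optimization and Engineering}, 6, 2005.

\bibitem{Chekuri} C.~Chekuri. Routing and network design with robustness to changing or uncertain traffic demands. \emph{SIGACT News}, 38(3), 2007.

\bibitem{DKRS} I.~Dinur, G.~Kindler, R.~Raz, and S.~Safra. Approximating CVP to within almost-polynomial factors is NP-hard. \emph{Combinatorica}, 23, 2003.

\bibitem{FRT} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 69, 2004.

\bibitem{FY} A.~S. Fraenkel and Y.~Yesha. Complexity of problems in games, graphs and algebraic equations. \emph{Discrete Appl. Math.}, 1, 1979.

\bibitem{GOS} N.~Goyal, N.~Olver, and F.~B. Shepherd. Dynamic vs oblivious routing in network design. \emph{Algorithmica}, 61, 2011. arXiv:1309.4140.

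\bibitem{GMM} S.~Guha, A.~Meyerson, and K.~Munagala. A constant factor approximation for the single sink edge installation problems. In \emph{Proc. STOC}, 2001.

\bibitem{GIRS} G.~Guruganesh, J.~Iglesias, R.~Ravi, and L.~Sanit\`a. Single-sink fractionally subadditive network design. arXiv:1707.01487, 2017.

\bibitem{Haj} M.~Hajiaghayi. Logarithmic embeddings into probabilistic spanning trees for distances and capacities. arXiv:2611.05189, 2026.

\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.}, 43, 2006.

\bibitem{ILL} R.~Impagliazzo, L.~Levin, and M.~Luby. Pseudo-random generation from one-way functions. In \emph{Proc. STOC}, 1989.

\bibitem{LFKN} C.~Lund, L.~Fortnow, H.~Karloff, and N.~Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM}, 39, 1992.

\bibitem{OS} N.~Olver and F.~B. Shepherd. Approximability of robust network design. \emph{Math. Oper. Res.}, 39(2), 2014.

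\bibitem{CVP} OpenAI. Manuscript on polynomial-factor hardness of the closest vector problem, 2026. Cited from memory, for attribution only.

\bibitem{RT} R.~Rochberg and M.~Taibleson. Factorization of the Green's operator and weak-type estimates for a random walk on a tree. \emph{Publ. Mat.}, 35, 1991.

\bibitem{SA} H.~D. Sherali and W.~P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.}, 3, 1990.

\end{thebibliography}

\end{document}
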